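\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{Higher stationary Veselov-Novikov equations and the range of the Miura transformation in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov's B\"acklund transformation from the stationary modified Veselov-Novikov (mVN) equation to the stationary Veselov-Novikov (VN) equation is extended to stationary flows of arbitrary odd orders in $x$ and $y$, and is inverted. The two directions are parametrized by maximal isotropic subspaces of an orthogonal and of a symplectic space of eigenfunctions. The transformation intertwines the time evolutions, so it links infinitely many classes of time-dependent solutions. Some restriction on the solutions is proved to be unavoidable: a generic solution of either (2+1)-dimensional equation satisfies no nontrivial algebraic differential relation with any solution of the other.
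\end{abstract}

\section{Introduction}

We consider the Veselov-Novikov (VN) equation \cite{Nizhnik,VN}
\begin{equation}\label{VN}
\begin{gathered}
u_t=\alpha (u_{xx}-3vu)_x+\beta (u_{yy}-3wu)_y,\\
v_y=u_x,\qquad w_x=u_y,
\end{gathered}
\end{equation}
and the modified (mVN) equation \cite{Bogdanov}
\begin{equation}\label{mVN}
\begin{gathered}
p_t=\alpha (p_{xxx}-2Vp_x-V_xp)+\beta (p_{yyy}-2Wp_y-W_yp),\\
V_y=\tfrac32(p^2)_x,\qquad W_x=\tfrac32(p^2)_y,
\end{gathered}
\end{equation}
with nonzero constants $\alpha,\beta$. Their linear problems are the Moutard equation and the symmetric Dirac system for $\psi=(X,Y)$:
\begin{gather}
\phi_{xy}=u\phi,\label{M}\\
X_y=pY,\qquad Y_x=pX.\label{D}
\end{gather}
A flow of the VN or of the mVN hierarchy is an evolution compatible with (\ref{M}) or (\ref{D}), respectively, of the form
\begin{gather}
\phi_t=P\phi_x+Q\phi_y,\qquad P^*=P,\quad Q^*=Q,\label{fM}\\
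X_t=A_1X+A_{12}Y,\quad Y_t=A_{21}X+A_2Y,\qquad A_i^*=-A_i.\label{fD}
\end{gather}
Here $P,A_1,A_{21}$ are differential operators in $\p_x$, while $Q,A_2,A_{12}$ are operators in $\p_y$, and $*$ is the formal adjoint. Equations (\ref{VN}), (\ref{mVN}) correspond to $P=\alpha(\p_x^2-3v)$, $A_1=\alpha(\p_x^3-2V\p_x-V_x)$ and the analogous $Q,A_2$.

Ferapontov \cite{Fer} discovered that for $\alpha=-\beta$ the formulae
\begin{equation}\label{BT}
u=p^2-2(\ln r_0)_{xy},\quad v=\tfrac23V-2(\ln r_0)_{xx},\quad w=\tfrac23W-2(\ln r_0)_{yy}
\end{equation}
take stationary solutions of (\ref{mVN}) to stationary solutions of (\ref{VN}). His $r_0$ is a homogeneous coordinate of an isothermally asymptotic surface in $P^3$. The passage from a given $(u,v,w)$ back to a surface is not constructed in \cite{Fer}, and it is remarked there, without proof, that the full equations have no explicit link. The third order stationary equations were studied further in \cite{Fer2,MS}. The two-dimensional Miura map of Bogdanov \cite{Bogdanov}, used in \cite{Perry}, also needs a differential constraint on the Dirac potential. Our purpose is to find how far (\ref{BT}) extends.

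Fix $m,n\ge0$ and put $N=m+n+1$. A {\it stationary flow of type $(m,n)$} is a right-hand side $S$ of (\ref{fM}), or $\tilde S$ of (\ref{fD}), which maps solutions of (\ref{M}), or of (\ref{D}), to solutions, and for which $P\p_x,Q\p_y$, or $A_1,A_2$, have the leading terms
$$
(-1)^m\p_x^{2m+1},\qquad -(-1)^n\p_y^{2n+1}.
$$
A {\it link of type $(m,n)$} is a substitution $T$,
\begin{equation}\label{T}
X=\phi_{x^{m+1}}+\dots,\qquad Y=\phi_{y^{n+1}}+\dots,
\end{equation}
taking solutions of (\ref{M}) to solutions of (\ref{D}). The dots are combinations of $\phi,\phi_x,\dots,\phi_{x^m},\phi_y,\dots,\phi_{y^n}$.

We shall see that $T$ has an adjoint $T^\dagger$ acting in the opposite direction. The solutions killed by $S$ form a symplectic space of dimension $2N$, and those killed by $\tilde S$ form a space with a scalar product of signature $(N,N)$. An $N$-dimensional isotropic subspace $L$ of the first space, or $\tilde L$ of the second, is called {\it admissible} if its Wronskian
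\begin{align*}
\tau&=\det(\nu,\nu_x,\dots,\nu_{x^m},\nu_y,\dots,\nu_{y^n}),\quad\text{respectively}\\
\Delta&=\det\big(X,\dots,X_{x^{m-1}},Y,\dots,Y_{y^{n-1}},(-1)^mX_{x^m}+(-1)^nY_{y^n}\big),
\end{align*}
is nonzero. Here the columns $\nu$ and $X,Y$ are formed from bases of $L$ and $\tilde L$. Theorems 1 and 2 concern real smooth germs at an arbitrary base point.

\begin{theorem}
The formulae $S=T^\dagger T$, $L=\ker T$, $\tilde S=TT^\dagger$, $\tilde L=\ker T^\dagger$ give bijections between

{\rm (a)} links $T$ of type $(m,n)$, together with their potentials $u,p$;

{\rm (b)} stationary VN flows $(u,S)$ of type $(m,n)$ with an admissible $L$;

{\rm (c)} stationary mVN flows $(p,\tilde S)$ of type $(m,n)$ with an admissible $\tilde L$.

\noindent For every $(u,S)$ the admissible $L$ form an affine space of dimension $N(N+1)/2$. For every $(p,\tilde S)$ the admissible $\tilde L$ form one of dimension $N(N-1)/2$. The product $\tau\Delta$ is constant, and
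$$
p=-\tau_1/\tau,\qquad u=p^2-2(\ln r_0)_{xy},\quad r_0=|\Delta|^{1/2},
$$
where $\tau_1$ is $\tau$ with the column $\nu_{y^n}$ replaced by $\nu_{x^{m+1}}$.
\end{theorem}

Type $(0,0)$ is Miura's transformation and type $(1,1)$ is Ferapontov's. In particular, every solution of the stationary VN equation of \cite{Fer} comes locally from an isothermally asymptotic surface.

\begin{theorem}
Let $(u,S)$ depend on $t$, and let $u$ evolve by a flow (\ref{fM}) commuting with $S$. Then this flow carries any $L$ admissible at $t=0$ into admissible subspaces. The corresponding $p$ evolves by a flow (\ref{fD}), and $T,T^\dagger$ intertwine the two flows. The same holds starting from $(p,\tilde S,\tilde L)$. In particular, for every $(m,n)$, such solutions of (\ref{VN}) and (\ref{mVN}) correspond to each other by (\ref{BT}) with $r_0=|\Delta|^{1/2}$.
\end{theorem}

One would like to dispense with the constraint $S$ altogether. The last theorem shows that no transformation can do so. Let $k\subset K$ be fields of characteristic zero with commuting derivations $\p_x,\p_y,\p_t$, with $\alpha,\beta\in k$. For instance, $k$ may consist of all meromorphic functions on a domain. A solution of (\ref{mVN}) in $K$ is {\it generic over $k$} if the derivatives
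\begin{equation}\label{par}
p_{x^iy^j},\qquad V_{x^it^l},\qquad W_{y^jt^l}\qquad(i,j,l\ge0)
\end{equation}
are algebraically independent over $k$. All other derivatives are expressed through these by (\ref{mVN}). So a generic solution obeys no algebraic differential equations over $k$ except the consequences of (\ref{mVN}). The definition for (\ref{VN}) is the same.

\begin{theorem}
Let $K$ contain a solution of (\ref{VN}) and a solution of (\ref{mVN}). If either of them is generic over $k$, then it remains generic over the differential field generated by $k$ and the other one.
\end{theorem}

Nothing is assumed about the other solution, and $K$ may contain any number of eigenfunctions and pseudopotentials. Thus a B\"acklund transformation of any order which imposes an algebraic differential relation between the two solutions cannot reach generic ones. This proves the remark of \cite{Fer} in a precise form. Changes of the independent variables and nonlocal correspondences, such as matching scattering data, are outside its scope.

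In sect.2 we collect the facts on bilinear conservation laws. In sect.3 we prove Theorems 1 and 2 and list examples. Wronskian substitutions between general hyperbolic equations are classical \cite{Darboux} and were classified in \cite{Shem}; the issue here is when they connect the two self-adjoint reductions (\ref{M}) and (\ref{D}). Obtaining Miura maps by interchanging factors is a familiar idea for ordinary differential operators \cite{FG,DS}. In sect.4 we prove Theorem 3. For independence statements of this kind for Painlev\'e equations see \cite{EN}.

\section{Dirac systems and their conservation laws}

By the system $(p,q)$ we mean
$$
X_y=pY,\qquad Y_x=qX.
$$
The Moutard equation is the system $(u,1)$ for $(\phi_x,\phi)$, and also the system $(1,u)$ for $(\phi,\phi_y)$.

An {\it expression} is a linear differential expression in the unknowns, taken modulo the system. Expressions have the basis $X_{x^i},Y_{y^j}$ $(i,j\ge0)$, which for (\ref{M}) becomes $\phi,\phi_{x^i},\phi_{y^j}$ $(i,j\ge1)$. Put
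\begin{align*}
F_{i,j}&=\langle \phi,\phi_x,\dots,\phi_{x^i},\phi_y,\dots,\phi_{y^j}\rangle &&(i,j\ge0),\\
G_{i,j}&=\langle X,\dots,X_{x^i},Y,\dots,Y_{y^j}\rangle &&(i,j\ge-1),
\end{align*}
the spans being taken over functions. Note that $\p_yX_{x^i}\in G_{i-1,0}$ and $\p_xY_{y^j}\in G_{0,j-1}$. We use the Frobenius theorem in the following form. If a module of expressions is closed under differentiation and has a complement with a finite basis, then the values of this basis at any point are coordinates on the space of solutions annihilated by the module.

A pair of expressions is written $A\psi=(A_1X+A_{12}Y,A_{21}X+A_2Y)$, as in (\ref{fD}), and $(A_1,A_2)$ is called its {\it diagonal}. It is a {\it substitution} if $A\psi$ again solves a Dirac system. In that case comparison of the highest derivatives gives $\ord A_{12}\le\ord A_2-1$ and $\ord A_{21}\le\ord A_1-1$. In particular, a substitution with zero diagonal is zero.

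For an ordinary operator $A=a\p^r+\dots$ the Lagrange identity $(Af)h-fA^*h=\p[f,h]_A$ defines
\begin{equation}\label{Lag}
[f,h]_A=a\sum_{i+j=r-1}(-1)^jf^{(i)}h^{(j)}+(\text{terms with }i+j<r-1).
\end{equation}
For $\psi=(X,Y)$ and $\chi=(X',Y')$ put
$$
g(\psi,\chi)=XX'dx+YY'dy,\qquad C_A(\psi,\chi)=[X,X']_{A_1}+[Y,Y']_{A_2}.
$$
The form $g$ is closed when $\psi$ solves $(p,q)$ and $\chi$ solves the conjugate system $(q,p)$. For the Moutard equation it becomes
\begin{equation}\label{om}
\omega(\phi,\phi')=\phi_x\phi'dx+\phi\phi'_ydy,\qquad \omega(\phi,\phi')+\omega(\phi',\phi)=d(\phi\phi').
\end{equation}
A form is {\it exact} if it is the differential of a bilinear expression, and $\equiv$ denotes equality modulo exact forms.

\begin{lemma}
The differential $d$ is injective on bilinear expressions. Let $\psi$ solve $(p,q)$, let $\chi$ solve any Dirac system, and let $\Theta=g(A\psi,\chi)+g(\psi,A'\chi)$ be closed. Then
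$$
\Theta=dC_A+g(\psi,H\chi),
$$
where $H$ is a substitution into $(q,p)$ with diagonal $(A_1^*+A_1',A_2^*+A_2')$. The form $\Theta$ is exact if and only if $H=0$.
\end{lemma}

\noindent{\bf Proof.} If $C\ne0$ is bilinear, then $C_x$ contains some $X_{x^i}$ with $i\ge1$, or $C_y$ contains some $Y_{y^j}$ with $j\ge1$. This gives the first and last assertions. By the Lagrange identity,
$$
\Theta-dC_A=\Big(Xa+\sum Y_{y^j}a_j\Big)dx+\Big(Yb+\sum X_{x^i}b_i\Big)dy,
$$
where $a,b,a_j,b_i$ are expressions in $\chi$ and $(a,b)$ has the stated diagonal. In the closedness condition the highest nonzero $a_j$ would give an uncancelled term with $Y_{y^{j+1}}$. So all $a_j$, and likewise all $b_i$, vanish. What remains is $a_y=qb$, $b_x=pa$. \eop

Taking $A'=0$, we see that each substitution $T$ has a unique adjoint $T^\dagger$, acting between the conjugate systems in the opposite direction, with
\begin{equation}\label{adj}
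g(T\psi,\chi)=g(\psi,T^\dagger\chi)+dC_T(\psi,\chi).
\end{equation}
Its diagonal is $(T_1^*,T_2^*)$, and $T^{\dagger\dagger}=T$.

Lemma 1 also characterizes the two hierarchies. Let $A$ be a substitution of (\ref{D}) into itself, or the right-hand side of a compatible evolution. Then $g(A\psi,\psi')+g(\psi,A\psi')$ is exact precisely when $A_i^*=-A_i$. For (\ref{M}), the operator $A=P\p_x+Q\p_y+c$ has diagonal $(\p_xP+c,Q\p_y+c)$ on $(\phi_x,\phi)$ and diagonal $(P\p_x+c,\p_yQ+c)$ on $(\phi,\phi_y)$. So $\omega(A\phi,\phi')+\omega(\phi,A\phi')$ is exact precisely when $c=0$, $P^*=P$, $Q^*=Q$.

For a compatible evolution of $(p,q)$, the $Y$-part of $(X_t)_y=(pY)_t$ reads $A_1(p)+\p_yA_{12}=p_t+pA_2$. Applying the adjoint of this identity to $1$ gives $p_t=A_1p-A_2^*p$. Thus (\ref{fM}) and (\ref{fD}) imply
\begin{equation}\label{evol}
u_t=(Pu)_x+(Qu)_y,\qquad p_t=A_1p+A_2p .
\end{equation}

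Now let $S,\tilde S$ be stationary flows of type $(m,n)$, and put
$$
B(\phi,\phi')=[\phi_x,\phi']_{\p_xP}+[\phi,\phi'_y]_{Q\p_y},\qquad \tilde B=C_{\tilde S}.
$$
By Lemma 1,
\begin{equation}\label{dB}
dB=\omega(S\phi,\phi')+\omega(\phi,S\phi'),\qquad d\tilde B=g(\tilde S\psi,\psi')+g(\psi,\tilde S\psi').
\end{equation}
Write $Z_\pm=(-1)^mX_{x^m}\pm(-1)^nY_{y^n}$. At a point where all of $G_{m-1,n-1}$ vanishes on $\psi$, formula (\ref{Lag}) gives
\begin{equation}\label{ZZ}
\tilde B(\psi,\psi)=X_{x^m}^2-Y_{y^n}^2=Z_+Z_- .
\end{equation}

\begin{lemma}
The spaces $\ker S$ and $\ker\tilde S$ have dimension $2N$. On them $B$ is a constant symplectic form and $\tilde B$ is a constant scalar product of signature $(N,N)$. The admissible subspaces form affine spaces of dimensions $N(N+1)/2$ and $N(N-1)/2$.
\end{lemma}

\noindent{\bf Proof.} By their leading terms, the derivatives of $S\phi$ span a complement to $F_{2m+1,2n}$, and those of $\tilde S\psi$ span a complement to $G_{2m,2n}$. This gives the dimensions. Constancy follows from (\ref{dB}). On $\ker S$ we may use $\pi=P\phi_x=-Q\phi_y$ as a coordinate instead of $\phi_{x^{2m+1}}$, and then
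$$
B=\pi\phi'-\phi\pi'-[\phi_x,\phi'_x]_P+[\phi_y,\phi'_y]_Q .
$$
The bracket (\ref{Lag}) is skew for a self-adjoint operator and symmetric for a skew-adjoint one. Its matrix is triangular with respect to the antidiagonal. Hence $B$ is skew, $\tilde B$ is symmetric, and both are nondegenerate.

At the base point the equations $F_{m,n}=0$, respectively $G_{m-1,n-1}=Z_+=0$, define $N$-dimensional subspaces, which are isotropic by (\ref{Lag}) and (\ref{ZZ}). The admissible subspaces are their isotropic complements. These are parametrized by symmetric, respectively skew, $N\times N$ matrices. \eop

\section{The B\"acklund transformation of arbitrary order}

{\bf Proof of Theorem 1.}

{\it From a link to the stationary flows.} Let $T$ be a link and $R=T^\dagger$. The operators $T_1,T_2$ are monic of orders $m,n+1$. The pair $(R\psi,(R\psi)_y)$ has diagonal $(T_1^*,T_2^*)$, so
\begin{equation}\label{R}
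R\psi\in Z_-+G_{m-1,n-1}.
\end{equation}
Hence $S=RT$ and $\tilde S=TR$ have the required leading terms. From (\ref{om}) and (\ref{adj}),
\begin{align*}
\omega(S\phi,\phi')+\omega(\phi,S\phi')&=d\big(\phi'S\phi+C_T(\phi',T\phi)-C_T(\phi,T\phi')\big),\\
g(\tilde S\psi,\psi')+g(\psi,\tilde S\psi')&=d\big(R\psi\,R\psi'+C_T(R\psi,\psi')+C_T(R\psi',\psi)\big).
\end{align*}
So $S,\tilde S$ are stationary flows, and the expressions in parentheses are $B,\tilde B$. They vanish on $\ker T$ and $\ker R$. The derivatives of $T\phi$ span a complement to $F_{m,n}$, and those of $R\psi$ span a complement to $G_{m-1,n-1}+\langle Z_+\rangle$. Therefore both kernels are admissible.

{\it From $(u,S,L)$ to a link.} Since $\tau\ne0$, there are unique expressions $T\phi=(X,Y)$ of the form (\ref{T}) vanishing on $L$. The expression $X_y\in F_{m,n+1}$ vanishes on $L$, so $X_y=pY$ for some $p$. Similarly $Y_x=qX$. We must show that $p=q$ and $T^\dagger T=S$.

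Let $\nu^k$ be a basis of $L$, and let $c_k\in F_{m,n}$ satisfy $c_k(\nu^l)=\delta_k^l$. The derivatives of $c_k$ vanish on $L$. Hence $dc_k=\lambda_kXdx+\mu_kYdy$, where $\lambda_k,\mu_k$ are the coefficients of $\phi_{x^m},\phi_{y^n}$ in $c_k$. Also $\sum c_k\nu^k=\phi$ and $\sum c_k\nu^k_x=\phi_x-\varepsilon X$, where $\varepsilon=1$ if $m=0$ and $\varepsilon=0$ otherwise. Using $dB(\nu^k,\phi')=\omega(\nu^k,S\phi')$ we obtain
\begin{equation}\label{key}
\omega(\phi,S\phi')-d\sum c_k(\phi)B(\nu^k,\phi')=X\hat X\,dx+Y\hat Y\,dy,
\end{equation}
$$
\hat X=\varepsilon S\phi'-\sum\lambda_kB(\nu^k,\phi'),\qquad \hat Y=-\sum\mu_kB(\nu^k,\phi').
$$

Freeze $\lambda_k,\mu_k$ at a point. There the solution $\sum\mu_k\nu^k$ has $\phi_{y^n}=1$, and its other coordinates in $F_{m,n}$ are zero. The first bracket in $B$ consists of terms $\phi_{x^{i+1}}\phi'_{x^j}$ with $i+j\le2m$, and only those with $i\ge m$ survive. The second consists of terms $\phi_{y^i}\phi'_{y^{j+1}}$ with $i+j\le2n$, and only those with $i\ge n$ survive. So (\ref{Lag}) gives $\hat Y\in\phi'_{y^{n+1}}+F_{m,n}$. The same count for $\sum\lambda_k\nu^k$ gives $\hat X\in\phi'_{x^{m+1}}+F_{m,n}$ if $m\ge1$. If $m=0$, it gives $\sum\lambda_kB(\nu^k,\phi')\in Q\phi'_y+F_{0,n}$. Since then $S\phi'=\phi'_x+Q\phi'_y$, the conclusion about $\hat X$ is the same.

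As $L$ is isotropic, $\hat X$ and $\hat Y$ vanish on $L$. Thus $(\hat X,\hat Y)=T\phi'$, and the right-hand side of (\ref{key}) is $g(T\phi,T\phi')$. Its closedness means $(p-q)(X\hat Y+Y\hat X)=0$, so $p=q$. Now (\ref{key}), (\ref{adj}) and Lemma 1 give $T^\dagger T=S$.

{\it From $(p,\tilde S,\tilde L)$ to a link.} At any point, $G_{m-1,n-1}$ and $Z_+$ provide coordinates on $\tilde L$. By (\ref{ZZ}), the element with $G_{m-1,n-1}=0$, $Z_+=1$ has $Z_-=0$. Hence a unique expression $R\psi$ of the form (\ref{R}) vanishes on $\tilde L$. Its leading coefficients are constant, so
$$
(R\psi)_x\in\pm X_{x^{m+1}}+G_{m,n},\qquad (R\psi)_y\in\pm Y_{y^{n+1}}+G_{m,n}.
$$
Consequently $(R\psi)_{xy}\in G_{m,n+1}\cap G_{m+1,n}=G_{m,n}$. This expression vanishes on $\tilde L$, so it equals $uR\psi$ for some $u$. Thus $R$ is a substitution into a Moutard equation, $\ker R=\tilde L$, and $T=R^\dagger$ is a link of type $(m,n)$.

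It remains to show that $H=TR-\tilde S$ vanishes. Its diagonal is skew-adjoint, of orders at most $2m-1$ and $2n-1$. The form $C_H$ vanishes on $\tilde L$, since $C_{TR}$ and $C_{\tilde S}$ do. Suppose $H_1\ne0$. Its order is odd, say $2i+1$ with $i<m$. At a point where its leading coefficient is nonzero, take $\psi\in\tilde L$ whose only nonzero coordinate in $G_{m-1,n-1}$ is $X_{x^i}$. Then $C_H(\psi,\psi)\ne0$ by (\ref{Lag}), a contradiction. So $H_1=0$, likewise $H_2=0$, and hence $H=0$.

{\it The explicit formulae.} By $X_y=pY$ and $Y_x=pX$, the function $p$ is the coefficient of $\phi_{y^n}$ in $X$ and of $\phi_{x^m}$ in $Y$. Cramer's rule gives $p=-\tau_1/\tau$. Let $-a$ be the coefficient of $\phi_{x^m}$ in $X$. Differentiating $\tau$ by columns, and comparing the coefficients of $\phi_{x^m}$ in $X_y=pY$, we find
\begin{equation}\label{a}
a=(\ln\tau)_x,\qquad u=p^2+a_y.
\end{equation}
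By (\ref{adj}), $C_T=[\phi_x,X]_{T_1}+[\phi,Y]_{T_2}$ is constant on $L\times\tilde L$. It pairs the bases of $F_{m,n}$ and $G_{m-1,n}$ by a matrix of determinant $\pm1$. On $\tilde L$ we have $Z_+=\pm2Y_{y^n}$ modulo $G_{m-1,n-1}$. So the determinant of $C_T$ on $L\times\tilde L$ is $\pm\tau\Delta/2$, and $\tau\Delta$ is constant. With (\ref{a}) and Lemma 2 this completes the proof. \eop

\noindent{\bf Proof of Theorem 2.} Let $\phi_t=A\phi$ be the flow. It commutes with $S$, so by the Frobenius theorem it acts on $\ker S$. Since $\p_t\omega=dC_A$, formula (\ref{dB}) gives $\p_tB=C_A(S\phi,\phi')+C_A(\phi,S\phi')$. Hence the flow preserves $B$ on $\ker S$, and $L$ stays admissible for small $t$.

The expressions $X_t,Y_t$ vanish on $L$, so they are combinations of the independent expressions $X_{x^i},Y_{y^j}$. This defines a compatible evolution of (\ref{D}), intertwined with $A$ by $T$. As $S=RT$ commutes with the flow, $R$ intertwines the evolutions too.

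By Lemma 1, $\p_tg\equiv g(\psi,H\psi')$ for some substitution $H$. Differentiating $g(T\phi,T\phi')\equiv\omega(\phi,S\phi')$ in $t$ gives $RHT=0$, hence $RH=0$. Then all derivatives of $H\psi$ lie in the span of $N$ fixed expressions. This forces $H=0$, because a nonzero expression has derivatives of unbounded order. So the evolution has the form (\ref{fD}).

The opposite direction is the same with $T$ and $R$ interchanged. The flow preserves $\tilde B$, the expression $(R\psi)_t$ vanishes on $\tilde L$ and defines an evolution of (\ref{M}), and $\p_t\omega\equiv\omega(\phi,H\phi')$. Differentiating $\omega(R\psi,R\psi')\equiv g(\tilde S\psi,\psi')$ gives $THR=0$, hence $H=0$.

Comparison of the highest derivatives in $(T\phi)_t$ shows that $A_1,A_2$ have the same leading terms as $P\p_x,Q\p_y$. If $P=\alpha(\p_x^2-3v)$, commuting $\p_x^3$ with the first operator in (\ref{T}) gives
$$
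X_t=\alpha X_{xxx}+3\alpha(a_x-v)X_x
$$
modulo $\phi_{x^i}$ with $i\le m+1$ and all $\phi_{y^j}$. Being skew-adjoint, $A_1$ therefore equals $\alpha(\p_x^3-2V\p_x-V_x)$ with $v=\frac23V+a_x$. The same holds for $w,W$, which proves (\ref{BT}). By (\ref{a}), $v_y=u_x$ is equivalent to $V_y=\frac32(p^2)_x$, and similarly for $w,W$. The evolution equations are (\ref{evol}). \eop

We turn to examples.

\medskip
{\bf Miura's transformation} has type $(0,0)$. Here $S=\p_x-\p_y$, all functions depend on $x+y$ and $t$, and $p=-\nu_x/\nu$, $u=p^2-p_x$.

\medskip
{\bf The Ito and Drinfeld-Sokolov-Wilson systems}
\begin{gather*}
u_y+u_{xxx}-3(vu)_x=0,\qquad v_y=u_x,\\
p_y+p_{xxx}-2Vp_x-V_xp=0,\qquad V_y=3pp_x
\end{gather*}
have type $(1,0)$. These well-known systems serve only as an illustration. The link is $X=\phi_{xx}-a\phi_x+p\phi$, $Y=\phi_y+p\phi_x-(p_x+ap)\phi$. It gives the first two formulae (\ref{BT}), where $r_0$ solves
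$$
r_{xx}=\tfrac12(V+p)r,\qquad r_y=pr_x-\tfrac12p_xr.
$$

\medskip
{\bf Isothermally asymptotic surfaces} have type $(1,1)$. Take any stationary solution of (\ref{VN}) with $\alpha=-\beta$ and any admissible $L$. Put $b=(\ln\tau)_y$. The relations $X_y=pY$, $Y_x=pX$ bring $T\nu=0$ to the form
$$
\nu_{xx}=a\nu_x-p\nu_y+(p_y+pb)\nu,\qquad \nu_{yy}=b\nu_y-p\nu_x+(p_x+pa)\nu .
$$
The Lelieuvre formulae ${\bf r}_x=\nu\times\nu_x$, ${\bf r}_y=-\nu\times\nu_y$ define an immersion, since $\tau\ne0$. It satisfies ${\bf r}_{xx}=a{\bf r}_x+p{\bf r}_y$ and ${\bf r}_{yy}=p{\bf r}_x+b{\bf r}_y$, so it is isothermally asymptotic, with conormal $\nu$. The construction of \cite{Fer} returns the original $u,v,w$, because they are determined by $\nu_{xy}=u\nu$ and $S\nu=0$. Thus {\it Ferapontov's transformation is locally onto, and its inverse depends on six parameters}. In this case $\tilde B$ corresponds to the Pl\"ucker scalar product of \cite{Fer2}.

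\medskip
{\bf Multi-soliton solutions} show that every type occurs in Theorem 2. Take $u=1$, $v=w=0$ and distinct positive $k_1,\dots,k_N$ with product $1$. Let $S$ be the operator with constant coefficients which multiplies $e^{kx+y/k}$ by $(-1)^mk^{-2n-1}\prod(k^2-k_j^2)$. Put
$$
\nu^j=e^{\theta_j}+\gamma_je^{-\theta_j},\qquad \theta_j=k_jx+y/k_j+(\alpha k_j^3+\beta k_j^{-3})t,
$$
with constants $\gamma_j$. For $i\ne j$ the value $B(e^{\pm\theta_i},e^{\pm\theta_j})$ is both a constant and a multiple of a nonconstant exponential, so it is zero. Hence the $\nu^j$ span an isotropic subspace, and $p=-\tau_1/\tau$ solves (\ref{mVN}) wherever $\tau\ne0$.

\section{The full (2+1)-dimensional equations}

The proof of Theorem 3 has two parts. We first show that a generic linear problem (\ref{M}) or (\ref{D}) is not connected with a problem of the other kind, even if quadratures are allowed. We then show that a nonlinear relation between (\ref{VN}) and (\ref{mVN}) would give such a connection in the high-frequency limit. We use the fact that the K\"ahler differentials $\Omega_{K/k}$ form a module over the differential operators, and that the universal derivation $\delta:K\to\Omega_{K/k}$ commutes with $\p_x,\p_y,\p_t$ \cite{Johnson}.

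Put $D=K[\p_x,\p_y]$. The expressions of a Dirac system over $K$ form a left $D$-module. Let $\cN_1$ and $\cN_2$ be the modules of the systems $(u,1)$ and $(p,p)$.

\begin{lemma}
Let $\cN^a,\cN^g$ be $\cN_1,\cN_2$ in either order. Suppose that the $x,y$-derivatives of the potential of $\cN^g$ are algebraically independent over $\mathbb Q$. Then every $D$-homomorphism from a submodule of $\cN^a$ to $\cN^g$ is zero.
\end{lemma}

\noindent{\bf Proof.} {\it Step 1. Orders.} The module $\cN$ of any system $(p,q)$ has rank one over $K[\p_x]$. Its localization $\cN_x$ is a line with basis $X$ over the skew field $K(\p_x)$. In it
$$
Y=\p_x^{-1}qX,\qquad \p_y(rX)=(r_y+rp\,\p_x^{-1}q)X.
$$
Put $\ord_x(rX)=\ord r$. Then $\p_x$ raises $\ord_x$ by one, and $\p_y$ does not raise it. The kernel of $\cN\to\cN_x$ is called the $x$-torsion. Define $\cN_y$, $\ord_y$ and the $y$-torsion symmetrically, with $\ord_yY=0$. For $i,j\ge-1$ the space $G_{i,j}$ consists of the elements with $\ord_x\le i$ and $\ord_y\le j$. In particular, only zero is both $x$- and $y$-torsion.

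The module $\cN^g$ has no torsion of either kind. Indeed, the Laplace transformation $(X,Y)\mapsto(Y/q,\;Y_y-q_yY/q)$ acts on potentials by
$$
(p,q)\mapsto\big(1/q,\ q(pq-(\ln q)_{xy})\big)
$$
and fixes $(1,1)$. So the iterated potentials are rational differential functions of $u$, or of $p$, which are not identically zero. By our assumption they are nonzero in $K$. The successive transforms of $Y$ have the form $Y_{y^j}+\dots$ and $x$-orders $-j-1$. Together with the $X_{x^i}$ they form a basis with distinct finite $x$-orders. The argument for $y$ is the same.

{\it Step 2. A common Dirac submodule.} Let $\cN_0\subset\cN^a$, and let $f:\cN_0\to\cN^g$ be nonzero. Then $\cN_0$ and $f(\cN_0)$ have rank one over both $K[\p_x]$ and $K[\p_y]$. So $\ker f$ is torsion of both kinds and vanishes. The quotient $\cN^a/\cN_0$ is torsion of both kinds, so it has finite dimension $d$ over $K$. The $x$-torsion of $\cN^a$ meets $\cN_0$ trivially. It is therefore finite-dimensional, hence also $y$-torsion, hence zero. The $y$-torsion vanishes likewise. In particular $u\neq0$ and $p\ne0$.

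Let $e\in\cN_0$ be nonzero, with orders $(i,j)$ in $\cN^a$. For large $s$ the space $\cN_0\cap G_{i+s,j+s}$ has dimension $i+j+2s+2-d$. It contains the $2s+1$ independent elements $e,\p_x^le,\p_y^le$ $(1\le l\le s)$. Hence $i+j\ge d-1$, and so $\cN^a=\cN_0\oplus G_{d-1,-1}$.

Let $X_0,Y_0\in\cN_0$ be the projections of $X_{x^d},Y$. Then $\p_yX_0\in\cN_0\cap G_{d-1,0}=KY_0$ and $\p_xY_0\in\cN_0\cap G_{d,-1}=KX_0$. By their leading terms, the $\p_x^iX_0,\p_y^jY_0$ form a basis of $\cN_0$. Thus $\cN_0$ is the module of a Dirac system $(p_0,q_0)$. It is embedded in both $\cN_1$ and $\cN_2$, and the three modules have the same localizations.

{\it Step 3. Variation of the potentials.} Write $\psi_i=(X_i,Y_i)$ for the generators of $\cN_i$, and write its system as $\cD_i\psi_i=0$, where
$$
\cD_i(X,Y)=(X_y-p_iY,\ q_iX-Y_x).
$$
Let $\chi_0=(X_0',Y_0')$ generate the module $\cN_0'$ of the conjugate system $\cD_0^*\chi_0=0$. For $i=1,2$ the embeddings read $\psi_0=T^{(i)}\psi_i$, where
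\begin{equation}\label{int}
\cD_0T^{(i)}=M^{(i)}\cD_i
\end{equation}
for some matrix differential operators $M^{(i)}$. Then $\chi_i=(X_i',Y_i')=M^{(i)*}\chi_0$ solves $\cD_i^*\chi_i=0$, and
\begin{equation}\label{gg}
g(\psi_0,\chi_0)\equiv g(\psi_i,\chi_i).
\end{equation}
To see (\ref{gg}), pair (\ref{int}) with $\chi_0$ and an unconstrained $\psi$, and integrate by parts. The form $g(T^{(i)}\psi,\chi_0)-g(\psi,\chi_i)$ becomes closed after adding terms linear in $\cD_i\psi$ and its derivatives. A closed 1-form which is linear in an unconstrained $\psi$ is exact, by the algebraic Poincar\'e lemma.

Now apply $\delta:K\to\Omega=\Omega_{K/\mathbb Q}$ to the coefficients of (\ref{int}), and pair the result with $\chi_0$ and $\psi_i$. We get $\chi_0\cdot(\delta\cD_0)\psi_0=\chi_i\cdot(\delta\cD_i)\psi_i$ modulo divergences in $\Omega\otimes_K\cN_i\otimes_K\cN_0'$. Map these identities to $\Omega\otimes_K\cW$, where $\cW$ is either of the modules
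$$
\cW_+=(\cN_0)_x\otimes_K(\cN_0')_y,\qquad \cW_-=(\cN_0)_y\otimes_K(\cN_0')_x .
$$
The left-hand sides for $i=1,2$ coincide. Hence, modulo divergences,
\begin{equation}\label{var}
\delta u\otimes\kappa_1=\delta p\otimes\kappa_2,\qquad \kappa_1=Y_1X_1',\quad \kappa_2=Y_2X_2'-X_2Y_2' .
\end{equation}

Both identities (\ref{var}) hold over a finitely generated $D$-submodule $\Omega_0\subset\Omega$. By assumption, one of $\delta u,\delta p$ generates a free $D$-module. Passing to the skew field of fractions of $D$ and clearing denominators on the right, we find a $D$-linear map $\ell:\Omega_0\to D$ which does not kill it. The map $o\otimes\kappa\mapsto\ell(o)^*\kappa$ annihilates divergences. So there are $\Gamma_1,\Gamma_2\in D$, not both zero, such that
\begin{equation}\label{Gam}
\Gamma_1\kappa_1=\Gamma_2\kappa_2\qquad\text{both in }\cW_+\text{ and in }\cW_- .
\end{equation}

{\it Step 4. Parity.} Write $X_0=r_iX_i$ with $r_i\in K(\p_x)$ of order $m_i$, and $Y_0=s_iY_i$ with $s_i\in K(\p_y)$ of order $n_i$. The map $rX_i\otimes r'X_0'\mapsto r^*r'\in K(\p_x)$ annihilates $x$-derivatives. Applied to the $dx$-component of (\ref{gg}), it gives $X_i'=r_i^*X_0'$. Similarly $Y_i'=s_i^*Y_0'$. Since $p_iq_i\ne0$, the orders, measured in $\cN_0$ and $\cN_0'$, are as follows:
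$$
\begin{array}{c|cccc}
 &X_i&Y_i&X_i'&Y_i'\\ \hline
\ord_x&-m_i&-m_i-1&m_i&m_i-1\\
\ord_y&-n_i-1&-n_i&n_i-1&n_i
\end{array}
$$
Expand elements of $K(\p_x)$ and $K(\p_y)$ in descending powers, and replace $\p_x,\p_y$ by $\xi,\eta$. An element of $\cW_\pm$ then gives a series in $\xi,\eta$; let $\sigma$ be its part of highest total degree. By Step 1, $\p_x$ and $\p_y$ act on these parts as multiplication by $\xi$ and $\eta$. Up to nonzero factors from $K$, the table gives
$$
\begin{array}{lll}
\text{in }\cW_+:&\sigma(\kappa_1)=\xi^{-m_1-1}\eta^{n_1-1},&\sigma(\kappa_2)=\xi^{-m_2}\eta^{n_2},\\
\text{in }\cW_-:&\sigma(\kappa_1)=\xi^{m_1}\eta^{-n_1},&\sigma(\kappa_2)=\xi^{m_2}\eta^{-n_2}.
\end{array}
$$
By (\ref{Gam}) both $\Gamma_i$ are nonzero. The ratio of their principal symbols is proportional both to $\xi^{m_1-m_2+1}\eta^{n_2-n_1+1}$ and to $\xi^{m_2-m_1}\eta^{n_1-n_2}$. Hence $2(m_2-m_1)=1$, which is impossible. \eop

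\noindent{\bf Proof of Theorem 3.} {\it Step 1. Linearization.} Put $D_3=K[\p_x,\p_y,\p_t]$. The linearizations of (\ref{VN}) and (\ref{mVN}) define left $D_3$-modules $\cL$ with generators $U,\Phi,\Psi$ and relations
\begin{gather*}
\rho_1=\Phi_y-(cU)_x,\qquad \rho_3=\Psi_x-(cU)_y,\\
\rho_2=U_t-\alpha U_{xxx}-\beta U_{yyy}+3e(\alpha\Phi_x+\beta\Psi_y)+\dots,
\end{gather*}
where the dots are a combination of $U_x,U_y,U,\Phi,\Psi$. For (\ref{VN}), $(c,e)=(1,u)$ and the generators stand for $\delta u,\delta v,\delta w$. For (\ref{mVN}), $(c,e)=(p,p)$ and they stand for $\delta p,\delta V/3,\delta W/3$. Every element of $\cL$ can be written as
\begin{equation}\label{b}
b=b_0(\p_x,\p_y)U+b_1(\p_x,\p_t)\Phi+b_2(\p_y,\p_t)\Psi .
\end{equation}

Let $\cL^g$ belong to the generic solution and $\cL^a$ to the other one. Both map to $\Omega_{K/k}$. The map from $\cL^g$ is injective, because algebraically independent elements have linearly independent differentials.

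Suppose the theorem fails. Take a relation of least degree among the derivatives (\ref{par}) of the generic solution, with coefficients in the field generated by the other solution. Applying $\delta$ to it, we find a nonzero $b\in\cL^g$ and an $a\in\cL^a$ with the same image in $\Omega_{K/k}$. Hence $a\mapsto b$ defines a homomorphism $f:D_3a\to\cL^g$.

{\it Step 2. The high-frequency limit.} Let $h$ be a central variable. We substitute
$$
(U,\Phi,\Psi)=(Y,X/h,Z)\exp(x/h+\alpha t/h^3).
$$
Algebraically, we embed $D_3$ in $D_3((h))$ by $\p_x\mapsto\p_x+h^{-1}$, $\p_t\mapsto\p_t+\alpha h^{-3}$, and put $\hat\cL=D_3((h))\otimes_{D_3}\cL$. This functor is exact. Indeed, the embedding extends to an automorphism of $D_3[h,h^{-1}]$, and the completion of the Noetherian ring $D_3[h]$ at the central element $h$ is flat, by the Artin-Rees lemma (see \cite[Ch.~4]{MR}).

The normalized relations $\hat\rho_1=h\rho_1$, $\hat\rho_2=-h^2\rho_2/(3\alpha)$, $\hat\rho_3=h\rho_3$ are polynomial in $h$:
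\begin{equation}\label{lim}
\hat\rho_1=X_y-cY+O(h),\quad \hat\rho_2=Y_x-eX+O(h),\quad \hat\rho_3=Z+O(h).
\end{equation}
So the limit is the linear problem (\ref{M}) or (\ref{D}) itself. This reflects the familiar fact that products of eigenfunctions solve the linearized equation.

Let $\Lambda$ be the $D_3[[h]]$-module with generators $X,Y,Z$ and relations (\ref{lim}). At $h=0$ the relations are independent over $D_3$, so $\Lambda$ has no $h$-torsion. We have $\hat\cL=\Lambda[h^{-1}]$, and $\bigcap h^j\Lambda=0$ by Nakayama's lemma. Finally, $\Lambda/h\Lambda=D_3\otimes_D\cN$, where $\cN$ is the module of the system $(c,e)$, that is, $\cN_1$ or $\cN_2$.

{\it Step 3. The element $b$ survives.} We claim that $b$ is nonzero either in $\hat\cL^g$ or in its analogue with $x,\alpha$ and $y,\beta$ interchanged. Suppose it vanishes in both.

Give $\p_x,\p_y,\p_t,h$ the weights $1,1,3,-1$, and $X,Y,Z$ the weights $-1,0,0$. Let $s$ be the highest weight in (\ref{b}), and let $\sigma_i(\xi,\eta,\zeta)$ be the symbol of the part of $b_i$ of weight $s$. The relations (\ref{lim}) have weights $0,1,0$. At $h=0$ their top symbols are $\eta X-cY$, $\xi Y$, $Z$, which are independent over $K[\xi,\eta,\zeta]$. Hence, if $b=\sum q_i\hat\rho_i$ with $q_i\in D_3((h))$, induction on the power of $h$ shows that each $q_i\hat\rho_i$ has weight at most $s$.

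Take the symbols of weight $s$ and put $\xi=0$. It follows that $\sigma_0U+\sigma_1\Phi+\sigma_2\Psi$, evaluated at $(h^{-1},\eta,\zeta+\alpha h^{-3})$, is a combination over $K[\eta,\zeta]((h))$ of
$$
\eta\Phi-cU/h,\qquad (\zeta-\beta\eta^3)U,\qquad \Psi/h-c\eta U .
$$
These vanish for $\eta=0$ and $(U,\Phi,\Psi)=(0,1,0)$. As $\sigma_1$ does not contain $\eta$, we get $\sigma_1=0$. The interchanged limit gives $\sigma_2=0$. They also vanish for $\zeta=\beta\eta^3$ and $(U,\Phi,\Psi)=(\eta/h,c/h^2,c\eta^2)$. As $\sigma_0$ does not contain $\zeta$, we get $\sigma_0=0$. This contradicts the choice of $s$. By symmetry we may assume that $b\ne0$ in $\hat\cL^g$.

{\it Step 4. Reduction to Lemma 3.} By exactness, $f$ induces a nonzero homomorphism $\hat f$ from the submodule $D_3((h))a$ of $\hat\cL^a$ to $\hat\cL^g$. The module $J=D_3((h))a\cap\Lambda^a$ is finitely generated over $D_3[[h]]$, and $J/hJ$ embeds in $\Lambda^a/h\Lambda^a$. After multiplying $\hat f$ by a power of $h$, we have $\hat f(J)\subset\Lambda^g$ and $\hat f(J)\not\subset h\Lambda^g$. Reduction modulo $h$ gives a nonzero homomorphism from a submodule of $D_3\otimes_D\cN^a$ to $D_3\otimes_D\cN^g$.

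Filter these two $D$-modules by the order in $\p_t$. The successive quotients are copies of $\cN^a$ and $\cN^g$. Restrict the homomorphism to the lowest term of the first filtration on which it is nonzero. It then factors through a submodule of $\cN^a$, which is finitely generated. Take the lowest term of the second filtration containing the image, and project to its top quotient. We obtain a nonzero $D$-homomorphism from a submodule of $\cN^a$ to $\cN^g$, contrary to Lemma 3. \eop

\end{document}
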